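\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\calA}{\mathcal{A}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Singly exponential fewnomial bounds]{Singly exponential fewnomial bounds
for balanced supports in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Two polynomials in two variables with $s$ and $t$ terms have at most
$(st\Delta)^{O(s)}$ non-degenerate positive common zeroes, where $\Delta$ is the
largest ratio between the areas of two triangles spanned by exponents of the first
polynomial. The coefficients, the degrees, and the exponents of the second polynomial
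are arbitrary. When $\Delta$ is polynomial in $s$, this removes the quadratic exponent
from the fewnomial bound.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section*{Introduction}

Khovanskii~\cite{Kh} bounded the number of non-degenerate positive solutions of $n$
equations in $n$ variables with $l{+}n{+}1$ monomials in terms of $l$ and $n$ alone.
Bihan and Sottile~\cite{BS07} reduced his bound to
\[
   \tfrac{e^2+3}{4}\,2^{\binom l2}n^l,
\]
and Wang and Wang~\cite{WW} have recently replaced the constant by $3/2$ for $n\ge2$.
In the other direction, there are systems with $\binom{n+l}{n}$ positive
solutions~\cite{Bi,WW}. These estimates have the same order when $l$ is fixed. When $l$
grows they are very far apart, because of the factor $2^{\binom l2}$. That factor comes
from the proof, in which each application of the Khovanskii-Rolle Theorem doubles the
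degree of a Jacobian. A basic question is whether the number of solutions is in fact at
most singly exponential, as is known for multiplicities along trajectories of vector
fields~\cite{Ga}. The question is open even for $n=2$.

The same factor occurs in bounds that use the structure of the separate equations.
Consider a system
\begin{equation}\label{Eq:system}
   f(X,Y)\ =\ g(X,Y)\ =\ 0
\end{equation}
with real coefficients and real exponents, in which $f$ has $s$ terms and $g$ has $t$
terms. Bihan and Sottile's bound for completely mixed systems~\cite{BS11} is
\begin{equation}\label{Eq:mixed}
   \tfrac{e^2+3}{4}\,2^{\binom{s+t-4}{2}}\tbinom{s+t-4}{s-2}.
\end{equation}
Much better bounds are available when $f$ is very simple. For a trinomial $f$, Li,
Rojas, and Wang~\cite{LRW} obtained $2^t-2$. Koiran, Portier, and Tavenas lowered this
to $O(t^3)$ in~\cite{KPT1}, and obtained $O(d^3t+d^2t^3)$ when $f$ is a polynomial of
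degree $d$ in~\cite{KPT2}.

We give a singly exponential bound which allows $f$ any number of terms and any degree.
It depends on the shape of the \emph{support} $\calA\subset\R^2$ of $f$, its set of
exponents. We always assume that $\calA$ is not collinear, since otherwise Descartes'
rule gives the bound $(s{-}1)(t{-}1)$. The \emph{imbalance} of $\calA$ is the affine
invariant
\[
   \Delta\ :=\ \frac{\text{largest area of a triangle with vertices in }\calA}
                    {\text{smallest non-zero area of such a triangle}}\ .
\]

\begin{theorem}\label{T:one}
There is an absolute constant $c$ with the following property. If $f$ has $s$ terms and
its support has imbalance $\Delta$, and $g$ has $t$ terms, then the
system~\eqref{Eq:system} has at most
\[
   (st\Delta)^{cs}
\]
non-degenerate positive solutions.
\end{theorem}

For integer exponents, four times this number bounds the non-degenerate solutions in
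$(\R^\times)^2$.

Call a family of supports \emph{balanced} if $\Delta\le s^{O(1)}$. This is the typical
situation. Three random points of a square span an area less than $\eta$ with
probability $O(\eta)$, so $s$ random points have $\Delta\le s^4$ with probability
$1-O(1/s)$. For an explicit open set of examples, move each of the points $(di,di^2)$,
$1\le i\le s$, by at most $d/(20s^2)$. Then $\Delta\le s^3$, and as $d$ grows this
includes integer supports with arbitrarily many complex solutions.

For balanced supports and $t\ge s$, Theorem~\ref{T:one} gives $t^{O(s)}$. For $s=t$
this is $2^{O(s\log s)}$, whereas~\eqref{Eq:mixed} is $2^{\Theta(s^2)}$. There is still
a power saving in the exponent when $\Delta$ is as large as $2^{s^{1-\epsilon}}$. No
Diophantine condition is imposed. The exponents may satisfy any additive relations,
exactly or approximately, and $f$ and $g$ may be arbitrarily close to having a common
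factor.

We have not removed the dependence on $\Delta$, so the question above is not settled for
all supports. Theorem~\ref{T:one} confines it to very degenerate ones: for large $s$, if
two polynomials with $s$ terms have $2^{s^{1+\epsilon}}$ non-degenerate positive common
zeroes, then both supports have imbalance at least $2^{\Omega(s^\epsilon)}$.

Theorem~\ref{T:one} follows from a bound for polynomials in the monomials of $f$. Write
$E\calA$ for the set of sums of $E$ elements of $\calA$.

\begin{theorem}\label{T:two}
There is an absolute constant $c'$ with the following property. If $f$ is as in
Theorem~$\ref{T:one}$ and the support of $g$ lies in $E\calA$, where $E\ge1$,
then~\eqref{Eq:system} has at most $(sE\Delta)^{c's}$ non-degenerate positive solutions.
\end{theorem}

Apart from the value of $c'$, this is best possible for balanced supports once
$E\ge s^2$. Indeed, take $f=Y-X^{\alpha_1}-\dotsb-X^{\alpha_{s-1}}$, where the
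$\alpha_i$ are linearly independent over $\Q$ and $|\alpha_i-i|<1/4$. Then $\Delta<2s$,
and a polynomial $g(X)$ with support in $E\calA$ can have $\binom{E+s-2}{s-2}-1$ simple
positive roots.

The proof of Theorem~\ref{T:two} uses neither Gale duality nor successive Jacobians. As
in Stepanov's method~\cite{St}, we construct an auxiliary function that vanishes to high
order at every solution. Its exponents have size $D$, but its order of vanishing in one
direction is proportional to $D^2$. This is possible because $f$ and $g$ generate an
ideal of codimension two, a fact that is also exploited in work on greatest common
divisors~\cite{Le}. Along a tentacle of the complex curve $f=0$, such vanishing can
occur only in a few places, even approximately. A Jensen formula on the curve then
converts this information about tentacles into a count of solutions. The deduction of
Theorem~\ref{T:one} is the Wronskian argument of~\cite{KPT1,KPT2}.

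%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Exponential sums}

We work in logarithmic coordinates $z=(x,y)$, where $X=e^x$ and $Y=e^y$. Positive
solutions become real solutions, and
\[
   f(z)\ =\ \sum_{a\in\calA}c_ae^{a\cdot z},\qquad c_a\in\R^\times,
\]
is an entire function. Let $C\subset\C^2$ be its zero set. For $S\subset\calA$, let
$f_S$ be the sum of the terms of $f$ with exponents in $S$. A finite set of
non-degenerate real solutions survives any small perturbation of the coefficients and
exponents. All constants implied by $O(\cdot)$ are absolute.

\subsection{Reduction to a normalized support}

Set $\tau:=1/(6\Delta)$.

\begin{lemma}\label{L:normal}
In proving Theorems~$\ref{T:one}$ and~$\ref{T:two}$ we may assume the following.
\begin{enumerate}
\item Every $a\in\calA$ has $|a|<1$. Distinct points of $\calA$ are at least $\tau$
      apart, and any subset of $\calA$ lying in a strip of width $\tau$ is collinear.
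\item For $a,b\in\calA$, both coordinates of $a-b$ have absolute value at least
      $|a-b|/s^2$.
\item The curve $C$ contains no complex line with a real direction vector, and $df$ does
      not vanish on $C\cap\R^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Linear changes of $z$ and multiplication by exponentials realize every affine
transformation of $\calA$. Move a triangle of largest area to $(0,0)$, $(\frac12,0)$,
$(0,\frac12)$. Then $\calA\subset[-\frac12,\frac12]^2$, and every non-degenerate
triangle in $\calA$ has area at least $1/(8\Delta)$. Its heights are therefore at least
$1/(4\sqrt2\Delta)>\tau$, which gives (1).

Now rotate. Each pair $\{a,b\}$ violates (2) for a set of angles of measure at most
$8\arcsin(s^{-2})\le4\pi/s^2$. There are fewer than $s^2/2$ pairs, so some angle
gives (2).

For (3), fix $b\in\calA$ and vary $c_b$. Suppose that $f$ vanishes on a line with real
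direction $v$, and group its terms by the value of $a\cdot v$. Each group is collinear,
its sum vanishes on the line, and some group omits $b$. The zero set of a sum with
collinear support is a countable union of lines. So our line belongs to a countable set
that does not depend on $c_b$, and each line in this set lies in $C$ for at most one
value of $c_b$. Together with Sard's Theorem, this shows that (3) holds for almost every
$c_b$.
\end{proof}

These conditions are symmetric in $x$ and $y$, and are preserved by real translations
of~$z$.

\subsection{Estimates in one variable}

An \emph{exponential polynomial of order $k$ and type $A$} is a solution $\varphi(w)$ of
an equation $\prod_{i=1}^k(\frac{d}{dw}-\alpha_i)\varphi=0$ in which the $\alpha_i$ are
real numbers in $[-A,A]$, not necessarily distinct. Set
\[
   \|\varphi\|_w\ :=\ \max_{|w'-w|\le1}|\varphi(w')|
   \qquad\text{and}\qquad \log^-\ :=\ \min(0,\log).
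\]
The following estimates are classical; compare~\cite{Ti}.

\begin{lemma}\label{L:one}
Let $\varphi\ne0$ have order $k$ and type $A$, and let $R\ge\max(k,A,2)$. Zeroes are
counted with multiplicity, and $w,h\in\C$.
\begin{enumerate}
\item $|\varphi(w+h)|\le e^{A|h|}(1+2R|h|)^R\max_{j<k}|\varphi^{(j)}(w)|/j!$.
\item A horizontal strip of height $H$ contains at most $k+AH/\pi$ zeroes of $\varphi$.
\item $\log|\varphi(w)|=\log\|\varphi\|_w+\sum_{\varphi(\zeta)=0}\log^-|w-\zeta|+O(R^2)$.
\item If $w$ is at distance at least $1$ from the zeroes of $\varphi$, then
\[
   \log|\varphi(w+h)|\ \le\ \log|\varphi(w)|+A|h|+O\bigl(R^2\log(2+|h|)\bigr).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
On the solution space of the equation, translation by $h$ is given by the Newton
interpolation polynomial $\sum_{j<k}d_j\prod_{i\le j}(\frac d{dw}-\alpha_i)$ of the
function $\alpha\mapsto e^{h\alpha}$. The divided differences satisfy
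$|d_j|\le|h|^je^{A|h|}/j!$. As $1+A\le2R$, this gives (1). Statement (2) is the upper
bound in~\cite[Part~III, No.~206.2]{PS}.

For (3), scale so that $\|\varphi\|_w=1$, and let $\mu(\rho)$ be the mean of
$\log|\varphi|$ on the circle of radius $\rho$ about $w$. By (1) and Cauchy's estimates,
$\log|\varphi|\le\beta=O(R^2)$ on the disc of radius 4. Poisson's inequality for the
non-negative superharmonic function $\beta-\log|\varphi|$ gives
$\beta\ge\frac13(\beta-\mu(2))$, so $\mu(2)\ge-2\beta$. Since $\mu$ is convex in
$\log\rho$, we have $0\ge\mu(1)\ge2\mu(2)-\mu(4)\ge-5\beta$. Now (3) is Jensen's
formula, and (4) follows from (1) and (3).
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorems~\ref{T:one} and~\ref{T:two}}

From now on $f$ is normalized as in Lemma~\ref{L:normal}.

\begin{proof}[Proof of Theorem~$\ref{T:one}$, assuming Theorem~$\ref{T:two}$]
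Let $\Gamma$ be the smooth curve $C\cap\R^2$ and set $M_E:=(sE\Delta)^{c's}$. A real
exponential sum $P$ with support in $E\calA$ has at most $M_E$ isolated zeroes on
$\Gamma$. Indeed, fix $a\in\calA$. For small $\epsilon>0$, the two systems
$f=P\pm\epsilon e^{Ea\cdot z}=0$ together have two non-degenerate solutions near any
given isolated zero.

Each compact component of $\Gamma$ contains an isolated zero of $\partial_yf$. Each
non-compact component meets the boundary of a large square at least twice, and by
Descartes' rule $f$ has fewer than $s$ zeroes on each side. Thus $\Gamma$ has at most
$M_1$ compact and $2s$ non-compact components.

Let $b_1,\dotsc,b_t$ be the exponents of $g$. For distinct points $z_1,\dotsc,z_t$, the
determinant $\det(e^{b_j\cdot z_i})$ is a non-zero analytic function of the $b_j$. After
a perturbation, the functions $e^{b_j\cdot z}$ are therefore linearly independent on
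every component of $\Gamma$. The vector field
$\xi:=(\partial_yf)\partial_x-(\partial_xf)\partial_y$ is tangent to $\Gamma$ and does
not vanish there. The Wronskian of $e^{b_1\cdot z},\dotsc,e^{b_k\cdot z}$ with respect
to $\xi$ is $e^{(b_1+\dotsb+b_k)\cdot z}P_k$, where $P_k$ has support in
$\binom k2\calA$. By linear independence, the zeroes of $P_k$ on $\Gamma$ are isolated.

Remove from $\Gamma$ the zeroes of $P_2,\dotsc,P_t$ and one point of each compact
component. This removes $m\le tM_{t^2}$ points and leaves at most $m+2s$ open arcs. None
of the Wronskians vanishes on such an arc, so $g$ has at most $t-1$ zeroes on it, by
P\'olya's generalization of Rolle's Theorem~\cite{Po}. Hence~\eqref{Eq:system} has at
most $t(m+2s)\le(st\Delta)^{O(s)}$ non-degenerate positive solutions.
\end{proof}

We turn to Theorem~\ref{T:two}. Let $Z\subset\R^2$ be a non-empty finite set of
non-degenerate solutions. Define
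\begin{gather*}
   W:=s^3/\tau,\qquad \Lambda:=\lceil32W^2\rceil,\qquad D:=s^2E\Lambda,\\
   T:=\Lambda D,\qquad A:=2s^2D,\qquad R:=\tbinom{D+s-1}{s-1}.
\end{gather*}
Since $s\ge3$, we have $R\ge D^2/2$, so each of $s,W,T,A$ is at most $R$. Also
$R\le(D+1)^s\le(sE\Delta)^{O(s)}$. It is thus enough to show that $\#Z\le R^{O(1)}$.
This will follow from four lemmas. The first provides the auxiliary function.

\begin{lemma}\label{L:aux}
There are an entire function $G\ne0$ on $\C^2$ and vectors $b_1,\dotsc,b_R\in\R^2$ of
length at most $D$ such that
\begin{enumerate}
\item $\prod_{i=1}^R(\partial_v-b_i\cdot v)\,G=0$ for every $v\in\R^2$, and
\item $\partial_y^iG$ vanishes on $Z$ for $0\le i<T$.
\end{enumerate}
\end{lemma}

A \emph{line} will mean the graph in $\C^2$ of a function $\ell(x)=\lambda x+\kappa$
with $\kappa\in\C$ and with $\lambda$ real, $|\lambda|\le s^2$. We expand $f$ and $G$
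along a line,
\[
   f(x,\ell(x)+w)=\sum_{j\ge0}f_{\ell,j}(x)w^j,\qquad
   G(x,\ell(x)+w)=\sum_{j\ge0}G_{\ell,j}(x)w^j.
\]
The coefficients are exponential polynomials of type $A$, of order $s$ for $f$ and of
order $R$ for $G$. The same holds for the left sides as functions of $w$. For $\rho>0$
set
\[
   N_f(\ell,x,\rho):=\max_{j<s}|f_{\ell,j}(x)|\rho^j,\qquad
   N_G(\ell,x,\rho):=\max_{j<R}|G_{\ell,j}(x)|\rho^j.
\]
Call $x\in\C$ \emph{regular for $\ell$} if it is at distance at least 1 from the zeroes
of all those $f_{\ell,j}$ with $j<s$ and $G_{\ell,j}$ with $j<R$ that are not
identically zero. In that case $N_f$ and $N_G$ are positive, because a function of order
$k$ in $w$ is determined by its first $k$ Taylor coefficients.

The curve $C$ can be arbitrarily close to a line, so we must measure the derivatives of
$G$ at the scale of that distance. Call a point $z=(x,y)\in C$ \emph{good} if there are
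a line $\ell$ and an index $i<T$ such that $x$ is regular for $\ell$, the distance
$\delta:=|y-\ell(x)|$ lies in $(0,1]$, and
\begin{equation}\label{Eq:good}
   |\partial_y^iG(z)|\,\frac{\delta^i}{i!}\ >\ 2^{-6R}N_G(\ell,x,\delta).
\end{equation}
No point of $Z$ is good. A \emph{tube} is a set
\[
   \{(x,y)\in\C^2\mid x\in x_0+\R,\ \ |y-\ell_0(x)|\le W\},
\]
where $x_0\in\C$ and $\ell_0$ is a line, called its axis.

\begin{lemma}\label{L:tube}
For every tube there is a union $\Xi\subset x_0+\R$ of at most $R^{O(1)}$ unit intervals
such that every point $(x,y)$ of $C$ in the tube with $x\notin\Xi$ is good.
\end{lemma}

\begin{lemma}\label{L:separate}
Let $z$ be a good point and $r\ge1$. There is an entire function $H$ that vanishes on
$Z$, satisfies $|H|\le1$ at all points of $C$ within distance $r$ of $z$, and has
$\log|H(z)|\ge-rR^{O(1)}$.
\end{lemma}

These two lemmas lead to a local bound.

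\begin{lemma}\label{L:disc}
Every unit disc in $\R^2$ contains at most $R^{O(1)}$ points of $Z$.
\end{lemma}

\begin{proof}[Proof of Theorem~$\ref{T:two}$]
At a real point $z$ of $C$, the largest term of $f$ is within a factor $s$ of another
term. Hence $\bigl|(a-b)\cdot z+\log|c_a/c_b|\bigr|\le\log s$ for some $a\ne b$ in
$\calA$. By Lemma~\ref{L:normal}, $|a_2-b_2|\ge\tau/s^2$ and
$|a_1-b_1|\le s^2|a_2-b_2|$, so $z$ lies in a tube with $x_0=0$ that depends only on
$\{a,b\}$. Thus $Z$ lies in $\binom s2$ tubes. As no point of $Z$ is good,
Lemma~\ref{L:tube} shows that $Z$ is covered by $R^{O(1)}$ unit discs. By
Lemma~\ref{L:disc}, $\#Z\le R^{O(1)}$.
\end{proof}

The four lemmas are proved in Sections~\ref{S:aux}--\ref{S:disc}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Proof of Lemma~\ref{L:aux}}\label{S:aux}

Introduce a variable $U_a$ for each $a\in\calA$. Let $\hat f:=\sum c_aU_a$, and let
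$\hat g$ be a real form of degree $E$ that becomes $g$ under the substitution
$U_a=e^{a\cdot z}$. There is a non-degenerate solution, so $\hat f$ does not divide
$\hat g$. The forms of degree $D$ make up a space of dimension $R$. Those in the ideal
$(\hat f,\hat g)$ make up a subspace of codimension
\[
   \tbinom{D+s-2}{s-2}-\tbinom{D-E+s-2}{s-2}\ \le\ E\tbinom{D+s-3}{s-3}
   \ <\ \frac{Es^2}{D^2}\,R\ =\ \frac RT\,.
\]

Perturb each $a$ to a nearby $a'\in\R^2$ so that the $R$ sums of $D$ perturbed exponents
are distinct. The derivation $\theta:=\sum a_2'U_a\,\partial/\partial U_a$ preserves
degrees. The requirements $\theta^i\hat G\in(\hat f,\hat g)$ for $0\le i<T$ impose fewer
than $R$ linear conditions on a form $\hat G$ of degree $D$, so they have a non-zero
solution. Substituting $U_a=e^{a'\cdot z}$ turns $\hat G$ into a function $G'\ne0$ and
$\theta$ into $\partial_y$. It turns $\hat f=\hat g=0$ into a perturbation of our
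system. That perturbation has a solution near each point of $Z$, and $\partial_y^iG'$
vanishes there for $i<T$.

Scale $G'$ to have maximum modulus 1 on the closed unit bidisc, and let $a'\to a$.
Lemma~\ref{L:one}(1), applied in $x$ and then in $y$, shows that the functions $G'$ are
locally uniformly bounded. A subsequence converges to an entire function $G\ne0$.
Properties (1) and (2) pass to the limit, where $b_1,\dotsc,b_R$ are the sums of $D$
elements of $\calA$, listed with repetition. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Proof of Lemma~\ref{L:tube}}\label{S:tube}

We compare two facts. Among points that are not good, the logarithm of the distance to a
line can only vary slowly. On $C$, the equation $f=0$ forces one such logarithm to vary
quickly. The first fact rests on the next lemma.

\begin{lemma}\label{L:width}
Let $x$ be regular for $\ell$, and let $z=(x,y)$ satisfy
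$0<\delta:=|y-\ell(x)|\le e^{-R^2}$. If~\eqref{Eq:good} fails for every $i<T$, then there
are $j<j'<R$ with $j'-j\ge T$ such that $G_{\ell,j}(x)$ and $G_{\ell,j'}(x)$ are non-zero
and
\begin{equation}\label{Eq:balance}
   (j'-j)\log\delta\ =\ \log|G_{\ell,j}(x)|-\log|G_{\ell,j'}(x)|+O(R).
\end{equation}
\end{lemma}

\begin{proof}
Put $\eta:=2^{-6R}$ and $p_j:=G_{\ell,j}(x)(y-\ell(x))^j/N_G(\ell,x,\delta)$. Then
$\max_{j<R}|p_j|=1$, and the hypothesis says that
$\bigl|\sum_j\binom jip_j\bigr|\le\eta$ for $i<T$.

By Lemma~\ref{L:one}(1) and Cauchy's estimates, every $|G_{\ell,j}(x)|$ is at most
$(9R)^R\max_{k<R}|G_{\ell,k}(x)|$. So $|p_j|\le(9R)^R\delta^{j-R+1}$ for $j\ge R$, and
\[
   \sum_{j\ge R}2^j|p_j|\ \le\ 2(18R)^R\delta\ \le\ \eta.
\]
Let $J:=\{j<R\mid |p_j|\ge\eta\}$ and $P(u):=\sum_{j\in J}p_ju^j$. The Taylor
coefficients of $P$ at $u=1$ of order less than $T$ are at most
$(2+2^R)\eta\le2^{R+1}\eta$ in modulus.

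Let $j$ and $j'$ be the least and greatest elements of $J$, and set $Q:=u^{-j}P$. For
$i<T$, the $i$th Taylor coefficient of $Q$ at 1 is at most
$\binom{j+i}{i}2^{R+1}\eta\le2^{3R+1}\eta$ in modulus. If $j'-j<T$, then $Q$ is a
polynomial of degree less than $T$, so all its coefficients in the monomial basis have
modulus at most $2^{4R+1}\eta<1$. But one of them has modulus 1. Thus $j'-j\ge T$,
and~\eqref{Eq:balance} holds because $|p_j|$ and $|p_{j'}|$ lie in $[\eta,1]$.
\end{proof}

Now let $S\subset\calA$ be non-empty and collinear. By Lemma~\ref{L:normal}(2), $f_S$ is
an exponential times a function of $y-\lambda x$ for some real $\lambda$ with
$|\lambda|\le s^2$. Its zero set is a union of parallel lines, the \emph{lines of $S$},
which we count with multiplicity. There are none if $S$ is a point. Write
$d_\ell(z):=|y-\ell(x)|$, and say that $\ell$ is \emph{near} a tube if $d_\ell(z)\le1$
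for some $z$ in the tube.

\begin{lemma}\label{L:collinear}
At most $2W$ lines of $S$ are near any given tube. For all $z\in\C^2$,
\begin{equation}\label{Eq:collinear}
   \log|f_S(z)|\ =\ \max_{a\in S}\log|c_ae^{a\cdot z}|
        +\sum_{\ell}\log^-d_\ell(z)+O(R^2),
\end{equation}
where the sum is over the lines of $S$.
\end{lemma}

\begin{proof}
Slopes are real, so $\Im(\ell-\ell_0)$ is constant on $x_0+\R$. The lines of $S$ near
the tube therefore give zeroes $\ell(x_0)$ of $f_S(x_0,\cdot)$ in a strip of height
$2W+2$. By Lemma~\ref{L:one}(2) there are at most $s+(2W+2)/\pi\le2W$ of them.

Let $\varphi:=f_S(x,\cdot)$, and let $a$ attain the maximum. Clearly
$\|\varphi\|_y\le es\,|c_ae^{a\cdot z}|$. Applying
$\prod_{b\in S\setminus\{a\}}(\partial_y-b_2)$ to $f_S$ and using Cauchy's estimates
gives $(\tau/s^2)^s|c_ae^{a\cdot z}|\le2^ss!\,\|\varphi\|_y$. Now~\eqref{Eq:collinear}
follows from Lemma~\ref{L:one}(3).
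\end{proof}

\begin{proof}[Proof of Lemma~$\ref{L:tube}$]
Let $\lambda_0$ be the slope of the axis. Order $\calA$ by the value of
$a_1+\lambda_0a_2$, and cut this list wherever consecutive values differ by at least
$\tau/s$. Call the pieces \emph{clusters}. Each cluster lies in a strip of width $\tau$,
so it is collinear. In particular there are at least two clusters. Let $\calL$ be the
set of lines of clusters that are near the tube. Then $\#\calL\le2sW$.

Let $\Xi_0$ be the set of $x\in x_0+\R$ that are not regular for some $\ell\in\calL$, or
that lie within distance 1 of a zero of $\ell-\ell'$ for some distinct
$\ell,\ell'\in\calL$. By Lemma~\ref{L:one}(2), it is covered by $R^{O(1)}$ unit
intervals.

Consider a point $z=(x,y)$ of $C$ in the tube that is not good and has $x\notin\Xi_0$.
By Lemma~\ref{L:normal}(3), no $f_{\ell,0}$ is identically zero, so $z$ lies on no line
of $\calL$. Hence $f_S(z)\ne0$ for every cluster $S$. We attach a \emph{label} to $z$,
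in two parts.
\begin{enumerate}
\item[(a)] If $d_\ell(z)>e^{-R^2}$ for all $\ell\in\calL$, record that $z$ is
  \emph{far}. Otherwise record a line $\ell\in\calL$ minimizing $d_\ell(z)$, together
  with indices $j,j'$ given by Lemma~\ref{L:width}.
\item[(b)] Since $\sum_Sf_S(z)=0$, there are distinct clusters $S,S'$ for which
  $|f_S(z)|$ and $|f_{S'}(z)|$ are within a factor $s$ of each other. Record exponents
  $a\in S$ and $a'\in S'$ of terms of largest modulus at $z$ in these two clusters.
\end{enumerate}
There are $R^{O(1)}$ labels. It remains to show that if $z=(x,y)$ and $z'=(x',y')$ have
the same label, then $h:=|x-x'|$ is at most $R^{O(1)}$.

We first claim that for every $\ell'\in\calL$,
\begin{equation}\label{Eq:slow}
   |\log^-d_{\ell'}(z)-\log^-d_{\ell'}(z')|\ \le\
   \frac{2A}{T}\,h+O\bigl(R^2\log(2+h)\bigr).
\end{equation}
This is clear if the points are far. Otherwise let $\ell$ be the recorded line. Both $x$
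and $x'$ are regular for $\ell$. By~\eqref{Eq:balance}, Lemma~\ref{L:one}(4), and
$j'-j\ge T$, the right side of~\eqref{Eq:slow} bounds
$|\log d_\ell(z)-\log d_\ell(z')|$. Let $\ell'\ne\ell$. As $\ell$ is a nearest line,
$d_{\ell'}(z)$ is within a factor 2 of $\max(d_\ell(z),|\ell(x)-\ell'(x)|)$, and
likewise at $z'$. Since $x,x'\notin\Xi_0$, the values of $\log|\ell-\ell'|$ at $x$ and
$x'$ differ by at most $\log(1+h)$. This proves~\eqref{Eq:slow}.

Now let $\psi(z):=\log|c_ae^{a\cdot z}|-\log|c_{a'}e^{a'\cdot z}|$.
Apply~\eqref{Eq:collinear} to $S$ and $S'$, at both points. At most $4W$ lines
contribute, so (b) and~\eqref{Eq:slow} give
\[
   |\psi(z)-\psi(z')|\ \le\ \frac{8WA}{T}\,h+O\bigl(R^3\log(2+h)\bigr).
\]
Our choice of parameters gives $8WA/T=16Ws^2/\Lambda\le\tau/(2s)$. On the other hand,
$a$ and $a'$ lie in different clusters, $x-x'$ is real, and both points lie in the tube.
Therefore
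\[
   |\psi(z)-\psi(z')|\ \ge\ \frac{\tau}{s}\,h-4W.
\]
It follows that $h=O(R^4\log(2+h))$, and so $h=O(R^5)$.
\end{proof}

\begin{remark}
The last comparison is the main reason that $\Delta$ appears in our bounds. It needs
$T/D$ to be large compared with $1/\tau$. Some such condition is necessary for this
argument, as $(1+e^{\tau x}+e^{\tau y})^T$ vanishes to order $T$ along a whole curve
although its exponents have size only $\tau T$.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Proof of Lemma~\ref{L:separate}}\label{S:separate}

Let $\ell$, $i$, and $\delta$ be as in the definition of the good point $z=(x,y)$. The
function $\partial_y^iG$ vanishes on $Z$, but it may be much larger than at $z$ on
branches of $C$ that are far from $\ell$. We multiply it by a function that is small on
those branches.

Let $z'=(x',y')$ be within distance $r$ of $z$, and put $w':=y'-\ell(x')$. Then
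$|w'|\le r_1:=3s^2r$. Write $L$ for any quantity bounded by $rR^{O(1)}$, and
$N_F(\rho)$ for $N_F(\ell,x,\rho)$. We claim that for $F=f$ and for $F=G$,
\begin{equation}\label{Eq:majorant}
   \sum_{j\ge0}|F_{\ell,j}(x')|\rho^j\ \le\ e^LN_F(\rho)
   \qquad\text{whenever }0<\rho\le2r_1.
\end{equation}
Let $m$ be $s$ if $F=f$ and $R$ if $F=G$. For $j<m$, Lemma~\ref{L:one}(4) gives
$|F_{\ell,j}(x')|\le e^L|F_{\ell,j}(x)|$. For $j\ge m$, Lemma~\ref{L:one}(1) and
Cauchy's estimate on the circle of radius $4r_1$ give
\[
   |F_{\ell,j}(x')|\rho^j\ \le\
   e^L\Bigl(\frac{\rho}{4r_1}\Bigr)^j\max_{k<m}|F_{\ell,k}(x')|
   \ \le\ e^L\,2^{m-j}\max_{k<m}|F_{\ell,k}(x')|\rho^k.
\]
Summing over $j$ proves~\eqref{Eq:majorant}.

Set $\rho:=\max(\delta,|w'|)$. By~\eqref{Eq:majorant},
\[
   |\partial_y^iG(z')|\,\frac{\delta^i}{i!}\ \le\
   \sum_j|G_{\ell,j}(x')|(2\rho)^j\ \le\
   e^L\Bigl(\frac{2\rho}{\delta}\Bigr)^RN_G(\delta).
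\]
With~\eqref{Eq:good}, this gives
\begin{equation}\label{Eq:Ggrowth}
   |\partial_y^iG(z')|\ \le\ e^L(\rho/\delta)^R\,|\partial_y^iG(z)|.
\end{equation}

For $k\ge0$ consider the entire function
$q_k(z'):=\sum_{j\ge k}f_{\ell,j}(x')(w')^{j-k}$. Note that $q_0=f$. At points of $C$
with $w'\ne0$ we also have $q_k(z')=-\sum_{j<k}f_{\ell,j}(x')(w')^{j-k}$. Use the first
expression when $|w'|\le\delta$ and the second when $|w'|>\delta$. For $k\ge1$ and
$z'\in C$, the estimate~\eqref{Eq:majorant} then gives
\[
   |q_k(z')|\,\delta^k\ \le\ e^LN_f(\delta)\,\delta/\rho.
\]
At the point $z$, with $w:=y-\ell(x)$, we have $q_0(z)=0$ and
$f_{\ell,j}(x)w^j=q_j(z)w^j-q_{j+1}(z)w^{j+1}$. So there is $k$ with $1\le k\le s$ and
$|q_k(z)|\delta^k\ge N_f(\delta)/2>0$. For this $k$ and for $z'\in C$,
\begin{equation}\label{Eq:qdecay}
   |q_k(z')|\ \le\ e^L(\delta/\rho)\,|q_k(z)|.
\end{equation}

The function $H_0:=q_k^R\,\partial_y^iG$ vanishes on $Z$ but not at $z$.
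By~\eqref{Eq:Ggrowth} and~\eqref{Eq:qdecay}, $|H_0(z')|\le e^L|H_0(z)|$ for all
$z'\in C$ within distance $r$ of $z$. Take $H:=e^{-L}H_0/H_0(z)$. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Proof of Lemma~\ref{L:disc}}\label{S:disc}

Translate so that the disc is centered at the origin. Lemmas~\ref{L:aux},
\ref{L:tube}, and~\ref{L:separate} also hold with $x$ and $y$ interchanged, for another
auxiliary function. Let $K$, with $2\le K\le R^{O(1)}$, bound the number of intervals in
both versions of Lemma~\ref{L:tube}.

\medskip\noindent\emph{Step 1: A shell in which $C$ consists of tentacles.}
Let $\Theta>\log s$ be a number of size $R^{O(1)}$, to be fixed in Step 2. For
$\zeta\in\R^2$ set
\[
   S(\zeta)\ :=\ \bigl\{a\in\calA\ \big|\ |c_a|e^{a\cdot\zeta}\ge
        e^{-\Theta}\max_{b\in\calA}|c_b|e^{b\cdot\zeta}\bigr\}.
\]
The points $\zeta$ for which $S(\zeta)$ contains a given non-collinear triple lie in a
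parallelogram of diameter $O(\Theta\Delta)$. There are fewer than $s^3$ triples. So
there is $r$ with $1\le r\le R^{O(1)}$ such that $S(\zeta)$ is collinear whenever
$r\le|\zeta|\le r+1$. Define
\[
   \Omega\ :=\ \{z\in\C^2\mid r\le|\Re z|\le r+1,\ \ |\Im z|\le r+2\},
\]
and let $B$ be the open ball about the origin of radius $2r+3+9s^2K$.

Call an entire function \emph{admissible} if it vanishes on $Z$ and has modulus at most
1 on $C\cap B$. Normalize $dd^c$ so that $dd^c\log|w|$ is a unit point mass, and set
$\omega:=dd^c|x|^2+dd^c|y|^2$. We will find finitely many admissible functions $H_\nu$
such that $u:=\max_\nu\log|H_\nu|$ satisfies
\begin{equation}\label{Eq:integral}
   \int_{C\cap\Omega}|u|\,\omega\ \le\ R^{O(1)}.
\end{equation}

\medskip\noindent\emph{Step 2: Proof of~\eqref{Eq:integral}.}
Let $z_0=(x_0,y_0)\in C\cap\Omega$ and $S:=S(\Re z_0)$. This set is collinear, and it
has at least two elements because $f(z_0)=0$. Let $\ell_0$ be the line through $z_0$
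parallel to the lines of $S$, and put $w:=y-\ell_0(x)$. The lines of $S$ have equations
$w=w_i$. By Lemma~\ref{L:collinear}, at most $2W$ of them have $|w_i|\le W+1$. Choose
$\rho\in[2s^2,2s^2+1]$ at distance at least $1/(4W+1)$ from every $|w_i|$, and set
\[
   \Pi\ :=\ \{(x,y)\mid |x-x_0|<3K,\ \ |w|<\rho\}.
\]
This set lies in $B$ and contains the unit ball about $z_0$.

Let $e^\mu$ be the largest modulus of a term of $f$ at $z_0$. When $|x-x_0|<3K$ and
$|w|=\rho$, formula~\eqref{Eq:collinear} and the definition of $S$ give
\[
   \log|f_S|\ \ge\ \mu-O(KR^2),\qquad
   \log|f-f_S|\ \le\ \mu-\Theta+O(KR^2).
\]
Fix $\Theta$ to be a large enough absolute multiple of $KR^2$. Then $|f-f_S|<|f_S|$
there. By Rouch\'e's Theorem, for each $x$ with $|x-x_0|<3K$ the function $f$ has the
same number $m\le2W$ of zeroes $(x,y_1(x)),\dotsc,(x,y_m(x))$ in $\Pi$, counted with
multiplicity.

Apply Lemma~\ref{L:tube} to the tube over $x_0+\R$ with axis $\ell_0$. It provides $x^*$
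with $|x^*-x_0|\le K$ such that all the points $(x^*,y_i(x^*))$ are good. For each of
them, Lemma~\ref{L:separate} provides an admissible function of modulus at least
$\exp(-R^{O(1)})$ at that point. Suppose that these functions are among the $H_\nu$.
Then
\[
   V(x)\ :=\ \sum_{i=1}^m u(x,y_i(x))
\]
is subharmonic and non-positive for $|x-x_0|<3K$, and $V(x^*)\ge-R^{O(1)}$. The disc
$|x-x^*|\le K+1$ lies in this domain and contains the disc $|x-x_0|\le1$. By the
sub-mean value inequality, the integral of $|V|$ over it is at most $R^{O(1)}$. So the
integral of $|u|\,dd^c|x|^2$ over the part of $C$ in the unit ball about $z_0$ is at
most $R^{O(1)}$.

Interchanging $x$ and $y$ and adding further admissible functions gives the same bound
for $|u|\,dd^c|y|^2$. Adding admissible functions can only decrease $|u|$ on $C\cap B$.
Since $C\cap\Omega$ is covered by $O(r^4)$ unit balls centered on it, we
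obtain~\eqref{Eq:integral}.

\medskip\noindent\emph{Step 3: A Jensen formula.}
Write $v_+:=\max(v,0)$ and define the $C^2$ functions
\[
   \vartheta(z):=\bigl(|\Re z|^2-r^2\bigr)_+^3,\qquad
   \chi(z):=\bigl(1+|\Re z|^2-|\Im z|^2-\vartheta(z)\bigr)_+^3.
\]
If $|\Re z|\ge r+1$, then $\vartheta(z)\ge1+|\Re z|^2$. So $\chi$ is supported in the
compact set $\{|\Re z|\le r+1,\ |\Im z|\le r+2\}\subset B$. Also $\chi\ge1$ on the real
unit disc. The function $|\Re z|^2-|\Im z|^2=\Re(x^2+y^2)$ is pluriharmonic, the
function $v\mapsto v_+^3$ is convex and non-decreasing, and $\vartheta$ vanishes for
$|\Re z|\le r$. Hence, on $C$,
\begin{equation}\label{Eq:laplace}
   dd^c\chi\ \ge\ -R^{O(1)}\,\mathbf 1_\Omega\,\omega.
\end{equation}

We work on the normalization of $C\cap B$, which has no compact component. If $u$ is
identically $-\infty$ on a component, then by~\eqref{Eq:integral} that component meets
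$\Omega$ in a set of measure zero. By~\eqref{Eq:laplace}, $\chi$ is subharmonic on it.
Having compact support, $\chi$ then vanishes on it, so the component contains no point
of the real unit disc. Discard such components.

On the remaining components $u$ is subharmonic and non-positive. All the $H_\nu$ vanish
on $Z$, so $dd^cu$ has mass at least 1 at each point over $Z$.
By~\eqref{Eq:laplace} and~\eqref{Eq:integral}, the number of points of $Z$ in the unit
disc is at most
\[
   \int\chi\,dd^cu\ =\ \int u\,dd^c\chi\ \le\
   R^{O(1)}\int_{C\cap\Omega}|u|\,\omega\ \le\ R^{O(1)}.
\]
This proves Lemma~\ref{L:disc}, and with it Theorems~\ref{T:two} and~\ref{T:one}. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
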